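\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Haus}{\mathscr H}
\newcommand{\M}{\mathbb M}
\newcommand{\Fl}{\mathbb F}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tan}{\operatorname{Tan}}

\title[The sharp Frobenius theorem for tangency sets]{The sharp Frobenius theorem for tangency sets and rectifiable currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a $k$-dimensional graph be tangent to a non-involutive $C^1$ distribution of $k$-planes on a set $E$ of positive measure. We determine exactly how regular $E$ and the gradient of the graph can be at the same time, in terms of their integral moduli of continuity. In particular, for $C^1$ surfaces with gradient in $W^{\alpha,q}$ and sets with $\one_E\in W^{s,1}$, Frobenius' theorem holds if and only if
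\[
s\ge\tfrac12\qquad\text{or}\qquad \alpha\ge 1-\big(2-\tfrac1q\big)s .
\]
This settles the critical cases left open by Alberti, Massaccesi and Merlo. We also obtain necessary and sufficient Dini conditions for general moduli. Finally, we answer a question of the same authors: Frobenius' theorem holds for rectifiable currents whose boundary has fractional regularity $s\ge1/2$, and fails for every $s<1/2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main results}

Let $V$ be a $C^1$ distribution of $k$-planes in $\R^n$, with $2\le k<n$, and let $N(V)$ be the open set where it is not involutive. For a $k$-dimensional $C^1$ submanifold $S$, let $\tau(S,V)$ be the set of points $p\in S$ with $\Tan(S,p)=V(p)$. If $S$ is of class $C^{1,1}$, then $\tau(S,V)\cap N(V)$ is $\Haus^k$-null; see \cite{BPR,AMM}. Alberti's Lusin theorem for gradients \cite{A} shows that this fails for $C^1$ surfaces, and Balogh \cite{B} found counterexamples that are $C^{1,\alpha}$ for all $\alpha<1$. On the other hand, Delladio's work \cite{D} implies that a subset of $\tau(S,V)\cap N(V)$ with finite perimeter in $S$ is null.

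Alberti, Massaccesi and Merlo \cite{AMM} quantified the competition between the two kinds of regularity. Following them, say that $S$ is of class $Y^{1+\alpha,q}$ if it is locally the graph of a $C^1$ map with gradient in $W^{\alpha,q}$. They proved that a set $E\subseteq\tau(S,V)\cap N(V)$ with $\one_E\in W^{s,1}(S)$ is null if $s>1/2$ or $\alpha>1-(2-1/q)s$. They also gave counterexamples when both inequalities are strictly reversed \cite[Theorems 1.1.3--1.1.5]{AMM}. The boundary between the two regions was left open. Our first result decides it.

\begin{theorem}\label{t:range}
Suppose $N(V)\ne\emptyset$, and let $s,\alpha\in(0,1)$ and $q\in[1,\infty]$. The following are equivalent.
\begin{itemize}
\item[(a)] For every $k$-dimensional submanifold $S$ of class $Y^{1+\alpha,q}$, every Borel set $E\subseteq\tau(S,V)\cap N(V)$ with $\one_E\in W^{s,1}(S)$ is $\Haus^k$-null.
\item[(b)] Either $s\ge 1/2$ or $\alpha\ge1-(2-1/q)s$.
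\end{itemize}
If $s\ge1/2$, then \textup{(a)} holds for all submanifolds of class $C^1$.
\end{theorem}

This is a consequence of a theorem that involves no scale of function spaces and applies to all $W^{1,1}$ graphs. The problem is local, so assume that $V(x,z)$ is the graph of a linear map $F(x,z):\R^k\to\R^{n-k}$, where $F$ is $C^1$ and $F$, $DF$ are bounded. Fix a bounded open cube $Q\subset\R^k$ such that $Q\times\R^{n-k}$ meets $N(V)$. We call $(u,E)$ an \emph{exceptional pair} if $u\in W^{1,1}(Q;\R^{n-k})$, the set $E\subseteq Q$ has positive measure, and
\[
Du(x)=F(x,u(x)),\qquad (x,u(x))\in N(V)\qquad\text{for a.e. }x\in E.
\]
We measure regularity by the moduli
\[
\omega_q(f,t):=\sup_{|h|\le t}\|f(\cdot+h)-f\|_{L^q(Q\cap(Q-h))}.
\]
A \emph{gap sequence} is a summable sequence $\eps=(\eps_j)_{j\ge0}$ of positive numbers. Given one, put $\rho_j:=2^{-j}\eps_j$, $\gamma_j:=2^{-j}/\eps_j$ and
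\begin{equation}\label{e:models}
m_\eps(t):=\sum_j\eps_j\min\Big\{1,\frac t{\rho_j}\Big\},\qquad
w_{\eps,q}(t):=\Big\|\Big(\eps_j^{1/q}\gamma_j\min\Big\{1,\frac t{\rho_j}\Big\}\Big)_j\Big\|_{\ell^q}.
\end{equation}
These functions describe a Cantor set in which cubes of side about $2^{-j}$ are separated by gaps of width $\rho_j$, with a graph of slope about $\gamma_j$ over those gaps. The main theorem says that no exceptional pair is more regular than all of these models.

\begin{theorem}\label{t:main}
\textup{(i)} For every exceptional pair $(u,E)$ there is a gap sequence $\eps$ such that, for every $q\in[1,\infty]$ with $Du\in L^q(Q)$ and some $c>0$,
\[
\omega_1(\one_E,t)\ge c\,m_\eps(t),\qquad \omega_q(Du,t)\ge c\,w_{\eps,q}(t)\qquad(0<t\le1).
\]
\textup{(ii)} For every gap sequence $\eps$ there is an exceptional pair $(u,E)$, with $u$ continuous and $E$ compact, such that for every $q\in[1,\infty]$
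\[
\omega_1(\one_E,t)\le C\,m_\eps(t),\qquad \omega_q(Du,t)\le C\,w_{\eps,q}(t)\qquad(0<t\le1).
\]
The map $u$ is Lipschitz if $(\gamma_j)$ is bounded, and belongs to $C^1(\overline Q)$ if $\gamma_j\to0$.
\end{theorem}

Eliminating the sequence gives an inequality valid at every small scale. It determines what happens on the critical line for all Besov spaces.

\begin{corollary}\label{c:ineq}
\textup{(i)} If $(u,E)$ is exceptional and $Du\in L^q(Q)$, then
\begin{equation}\label{e:ineq}
\liminf_{t\to0}\ \frac{\omega_1(\one_E,t)^{2-1/q}\,\omega_q(Du,t)}{t}>0 .
\end{equation}
\textup{(ii)} Let $s,\alpha\in(0,1)$ and $q,p_1,p_2\in[1,\infty]$, with $\alpha=1-(2-1/q)s$. There is an exceptional pair with $\one_E\in B^s_{1,p_1}(Q)$ and $Du\in B^\alpha_{q,p_2}(Q)$ if and only if $p_1=p_2=\infty$.
\end{corollary}

For general moduli the answer is an integral test. Let $\mu$ be any positive Borel measure on $(0,1]$ with $\int t\,d\mu<\infty$. Say that $E$ has \emph{finite $\mu$-perimeter} if $\int\omega_1(\one_E,t)\,d\mu(t)<\infty$, and set
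\[
\Psi(r):=1+\int\min\{1,t/r\}\,d\mu(t).
\]
The choice $d\mu=t^{-1-s}dt$ gives $W^{s,1}$, with $\Psi(r)\simeq r^{-s}$. The choice $\mu=0$ imposes nothing on $E$.

\begin{theorem}\label{t:dini}
\textup{(i)} Let $\omega$ be a concave, increasing, continuous function on $[0,1]$ with $\omega(0)=0$. There is an exceptional pair with $E$ of finite $\mu$-perimeter, $u\in C^1(\overline Q)$ and $\omega_\infty(Du,t)=O(\omega(t))$ if and only if
\[
\int_0^1\frac{\Psi(r)}{\sqrt{r\,\omega(r)}}\,dr<\infty .
\]
\textup{(ii)} Let $1<q<\infty$, let $\nu$ be a positive Borel measure on $(0,1]$ with $\int t^q d\nu<\infty$, and set $\Lambda(r):=1+\int\min\{1,t/r\}^q\,d\nu(t)$. There is an exceptional pair with $E$ of finite $\mu$-perimeter, $u\in C^1(\overline Q)$ and $\int\omega_q(Du,t)^q\,d\nu(t)<\infty$ if and only if
\[
\int_0^1\Psi(r)\Big(1+\frac{\Lambda(r)}{\Psi(r)}\Big)^{\frac1{2q}}\frac{dr}{\sqrt r}<\infty .
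\]
\end{theorem}

For example, let $0<s<1/2$ and let $Du$ have modulus of continuity $t^{1-2s}\log^\beta(1/t)$. Then Frobenius' theorem holds for sets with $\one_E\in W^{s,1}$ exactly when $\beta\le2$. With no assumption on $E$, it holds for the modulus $t\log^\beta(1/t)$, $\beta\geq0$, exactly when $\beta\le2$. This sharpens the $\bigcap_{\alpha<1}C^{1,\alpha}$ examples of \cite{B} and \cite[Theorem 1.1.6]{AMM}.

\subsection{Rectifiable currents}\label{s:introcurr}

In Theorem \ref{t:range}, $S$ cannot be an arbitrary rectifiable set, since for $S=E$ the condition $\one_E\in W^{s,1}(S)$ is empty. The statements of \cite{AMM} that are phrased for rectifiable sets should therefore be read for submanifolds, as in the abstract of that paper. Currents allow one to dispense with the ambient surface. Question (Q) in \cite[\S1.2]{AMM} asks whether a rectifiable current tangent to a non-involutive distribution vanishes when its boundary has fractional regularity $s>1/2$; the choice of a definition is left open there. For normal rectifiable currents this was proved by Alberti, Massaccesi and Stepanov \cite[Corollary 1.4]{AMS}.

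We use the flat norm of the boundary at scale $t$,
\[
\Fl(\partial T,t):=\inf\{\M(A)+t\,\M(B):\ \partial T=\partial A+B\},
\]
and say that $\partial T$ has \emph{regularity $s$} if $\Fl(\partial T,t)=o(t^s)$. This covers the $(1-s)$-fractional currents of Bouafia \cite{Bo}, which in top dimension are the compactly supported $W^{s,1}$ functions. Indeed, such a current is a sum of normal currents $T_i$ with $\sum_i\mathbf N(T_i)^s\mathbf F(T_i)^{1-s}<\infty$, where $\mathbf N$ is the normal mass and $\mathbf F$ the flat norm. Hence $\Fl(\partial T,t)\le\sum_i\min\{\mathbf F(T_i),t\mathbf N(T_i)\}$, which is $o(t^s)$ by dominated convergence.

\begin{theorem}\label{t:curr}
\textup{(i)} Let $T$ be a rectifiable $k$-current in $\R^n$, with finite mass and real multiplicity, whose tangent plane is $V$ at $\|T\|$-almost every point. If
\[
\liminf_{t\to0}t^{-1/2}\,\Fl(\partial T,t)=0,
\]
then $\|T\|(N(V))=0$.

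\textup{(ii)} If $N(V)\ne\emptyset$, there is a nonzero rectifiable $k$-current $T$ of multiplicity one, tangent to $V$ and compactly supported in $N(V)$, with $\Fl(\partial T,t)=O(t^{1/2})$.
\end{theorem}

Thus (Q) has a positive answer for $s\ge1/2$, and the corresponding statement is false for every $s<1/2$.

\subsection*{Ideas of the proofs}

The form $g=Du-F(\cdot,u)$ vanishes on $E$, while $dg$ does not. As in \cite{D,AMM}, we apply Stokes' theorem on small squares whose boundary lies mostly in $E$. Those papers use the superdensity of $E$ at a point. We instead average over all squares, and decompose the complement of $E$ along lines into Calder\'on--Zygmund intervals, which we call holes. For every $\sigma$, the number of holes longer than $\sigma$ times the integral of $|g|$ over the remaining holes is bounded below. We sort the holes by length and group them so that the $j$-th group carries a fraction $2^{-j-1}$ of $\int|g|$. This grouping produces the gap sequence.

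The construction for Theorem \ref{t:main}(ii) is that of \cite[\S4.2]{AMM}, which develops those of \cite{A,B}. What we add is an estimate with no loss for arbitrary gap sequences.

For currents, we test the boundary with forms concentrated near horizontal lifts of radial segments. This shows that most pairs of points at distance $r$ are joined by such a lift, up to an error much smaller than $r^2$. Going around a triangle then contradicts non-involutivity. The use of radial test forms is akin to the $BV$ estimate for slices in \cite{AK}.

\section{Notation and preliminary results}

We write $|A|$ for Lebesgue measure, in the dimension that is clear from the context. Points of $\R^n$ are $p=(x,z)\in\R^k\times\R^{n-k}$. The constants $c,C>0$ may change from line to line and never depend on $t$ or $j$. For currents we follow \cite{F}.

\subsection{Moduli and fractional Sobolev spaces}\label{s:moduli}

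Since $Q$ is convex, $\omega_q(f,Nt)\le N\omega_q(f,t)$ for integers $N\ge1$. Hence $\omega_q(f,t)\ge ct$ on $(0,1]$ unless $f$ is constant. Also $\omega_q(f,t)\le t\|Df\|_{L^q}$, and $\omega_1(f,t)\to0$ for $f\in L^1(Q)$.

For $0<\alpha<1$, the space $B^\alpha_{q,p}(Q)$ consists of the $f\in L^q(Q)$ for which $t^{-\alpha}\omega_q(f,t)$ is in $L^p((0,1),dt/t)$. By monotonicity, such an $f$ satisfies $\omega_q(f,t)=O(t^\alpha)$, and $\omega_q(f,t)=o(t^\alpha)$ if $p<\infty$. We use the standard identity $W^{\alpha,q}(Q)=B^\alpha_{q,q}(Q)$, where $W^{\alpha,\infty}=C^{0,\alpha}$. It follows from the extension theorem \cite[Theorem 5.4]{DPV} and from averaging the triangle inequality for translations.

As in \cite{AMM}, $\one_E\in W^{s,1}(S)$ means that $\Haus^k(E)<\infty$ and
\[
\int_S\int_S\frac{|\one_E(p)-\one_E(p')|}{|p-p'|^{k+s}}\,d\Haus^k(p)\,d\Haus^k(p')<\infty.
\]
If $S$ is a Lipschitz graph over $Q$, the area formula shows that this holds if and only if the indicator of the projection of $E$ is in $W^{s,1}(Q)$.

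\subsection{Distributions and commutators}\label{s:comm}

If $V(p_0)$ is a graph over $\R^k\times\{0\}$, then near $p_0$ the distribution $V$ is the graph of a $C^1$ map $F$. We always modify $F$ away from $p_0$ so that it is defined on $\R^n$, with $F$ and $DF$ bounded. For $h,h'\in\R^k$ set
\begin{equation}\label{e:curv}
\Gamma_p(h,h'):=\big(DF(p)[(h,F(p)h)]\big)h',\qquad \Omega_p(h,h'):=\Gamma_p(h,h')-\Gamma_p(h',h).
\end{equation}
The fields $(e_a,Fe_a)$ span $V$, and their brackets are $\pm(0,\Omega(e_a,e_b))$. A vector $(0,z)$ lies in $V$ only if $z=0$. Therefore $N(V)=\{p:\Omega_p\ne0\}$.

\subsection{Gap sequences and Cantor-type sets}\label{s:cantor}

The functions in \eqref{e:models} are nondecreasing, and their quotients by $t$ are nonincreasing. Note that $\eps_j\min\{1,t/\rho_j\}=\min\{\eps_j,2^jt\}$.

\begin{lemma}\label{l:model}
For every gap sequence, every $q\in[1,\infty]$ and $0<t<\eps_0$, we have $m_\eps(t)^{2-1/q}\,w_{\eps,q}(t)\ge t/2$.
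\end{lemma}

\begin{proof}
Let $j$ be the least index with $\rho_j\le t$; then $j\ge1$. The terms of index $j$ and $j-1$ give $m_\eps(t)\ge\eps_j$ and $m_\eps(t)\ge2^{j-1}t$. Thus
\[
w_{\eps,q}(t)\ge2^{-j}\eps_j^{1/q-1}\ge\frac{t}{2m_\eps(t)}\,m_\eps(t)^{1/q-1}.\qedhere
\]
\end{proof}

Fix a gap sequence and a point $x_0\in Q$. Take $j_0\geq0$ so large that $\sum_{j>j_0}\eps_j\le1/2$ and the closed cube $P_0$ with centre $x_0$ and side $r_{j_0}:=2^{-j_0}$ lies in $Q$. For $j>j_0$ put $r_j:=r_{j-1}/2-\rho_j$, so that
\[
2^jr_j=1-\sum_{j_0<i\le j}\eps_i\in[1/2,1].
\]
Let $\Delta_{j_0}:=\{P_0\}$. To obtain $\Delta_j$, divide each cube of $\Delta_{j-1}$ into $2^k$ equal cubes $P^+$, and replace each $P^+$ by the concentric closed cube $P$ of side $r_j$. Write $c_P$ for the centre of $P$, and $\hat P\in\Delta_{j-1}$ for its parent. Set
\[
E_j:=\bigcup_{P\in\Delta_j}P,\qquad G_j:=E_{j-1}\setminus E_j,\qquad E:=\bigcap_jE_j .
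\]

\begin{lemma}\label{l:cantor}
We have $|E|>0$, $|G_j|\le k\eps_j$, $\Haus^{k-1}(\partial E_j)\le2k\,2^j$, and $\omega_1(\one_E,t)\le Cm_\eps(t)$ for $0<t\le1$.
\end{lemma}

\begin{proof}
The set $E_j$ consists of $2^{k(j-j_0)}$ cubes of side $r_j$, so $|E_j|=2^{-kj_0}(2^jr_j)^k$. This gives the first three claims. They imply $\omega_1(\one_{G_j},t)\le C\min\{\eps_j,2^jt\}$. Finally, $\one_E=\one_{P_0}-\sum_{j>j_0}\one_{G_j}$ and $\omega_1(\one_{P_0},t)\le Ct\le Cm_\eps(t)$.
\end{proof}

\section{Quantitative locality of the exterior differential}

\subsection{Stokes' formula and a one-dimensional estimate}

Let $g\in L^1(Q;\R^k)$, and suppose that the distribution $\kappa:=\partial_ag_b-\partial_bg_a$ belongs to $L^1(Q)$ for some $a\ne b$. Write $\Sigma_r(x):=x+[0,r]e_a+[0,r]e_b$. For every $r>0$ and almost every $x$ with $\Sigma_r(x)\subset Q$,
\begin{equation}\label{e:stokes}
\int_{\partial\Sigma_r(x)}g_a\,dx_a+g_b\,dx_b=\int_{\Sigma_r(x)}\kappa\,d\Haus^2 .
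\end{equation}
Indeed, this holds for the mollifications of $g$. As functions of $x$, both sides are convolutions of $g$ or $\kappa$ with compactly supported finite measures, so they pass to the limit in $L^1_{\rm loc}$. Moreover, the right-hand side divided by $r^2$ tends to $\kappa$ in $L^1_{\rm loc}(Q)$ as $r\to0$.

Now let $E\subseteq[0,1)$ be measurable, with $|[0,1)\setminus E|\le1/4$. The \emph{holes} of $E$ are the maximal dyadic intervals $I\subset[0,1)$ with $|I\setminus E|>|I|/4$. They are disjoint, and by Lebesgue's theorem they cover almost all of $[0,1)\setminus E$. By maximality, $|J\cap E|\ge|J|/2$ whenever the dyadic interval $J\subseteq[0,1)$ is a hole or contains one.

\begin{lemma}\label{l:holes}
Let $f$ vanish a.e.\ on $E$, let $1\le q<\infty$, and let $t=2^{-l}$ with $l\ge0$ an integer. Then, summing over the holes,
\[
\sum_I\min\Big\{1,\frac t{|I|}\Big\}^q\int_I|f|^q\le\frac8t\int_0^t\!\!\int_0^{1-h}|f(x+h)-f(x)|^q\,dx\,dh .
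\]
\end{lemma}

\begin{proof}
If $|I|\le t$, let $J\supseteq I$ be the dyadic interval of length $t$. For $x\in I$ we have $|f(x)|^q\le\frac2t\int_J|f(x)-f(y)|^qdy$, because $f$ vanishes on half of $J$. These holes therefore contribute at most half of the right-hand side.

If $|I|=Nt$ with $N>1$, the same inequality with $J=I$ gives
\begin{align*}
\int_I|f|^q&\le\frac2{Nt}\int_I\!\int_I|f(x)-f(y)|^q\,dx\,dy\\
&=\frac4t\int_0^t\!\!\int_{I\cap(I-Nh)}|f(x+Nh)-f(x)|^q\,dx\,dh\\
&\le\frac{4N^q}t\int_0^t\!\!\int_{I\cap(I-h)}|f(x+h)-f(x)|^q\,dx\,dh.
\end{align*}
In the last step we split the increment into $N$ steps of length $h$, all inside $I$. Dividing by $N^q$ and summing over these holes gives the other half.
\end{proof}

\subsection{Slicing and extraction of the gap sequence}

\begin{proposition}\label{p:local}
Let $g\in L^1(Q;\R^k)$ with $\kappa=\partial_ag_b-\partial_bg_a\in L^1(Q)$. Suppose that $g=0$ a.e.\ on a measurable set $E$, and that $|E\cap\{\kappa\ne0\}|>0$. Then there is a gap sequence $\eps$ such that, for all $q\in[1,\infty]$ and $0<t\le1$,
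\[
m_\eps(t)\le C\big(t+\omega_1(\one_E,t)\big),\qquad w_{\eps,q}(t)\le C\,\omega_q(g,t).
\]
\end{proposition}

\begin{proof}
After multiplying $g$ by a constant, we may assume that $E':=E\cap\{|\kappa|\ge1\}$ has positive measure. Choose a cube $Q_0\Subset Q$ with $|Q_0\setminus E'|\le|Q_0|/100$. Replacing $t$ by a bounded multiple changes $m_\eps$ and $w_{\eps,q}$ by bounded factors. So we may rescale, renormalize $g$, and assume that $Q_0=[0,1)^k$ and $t=2^{-l}$. We may also take $E$ and $E'$ to be Borel.

\smallskip
\textsc{Step 1: the holes.} For $i\in\{a,b\}$, slice $Q_0$ into unit segments $L$ parallel to $e_i$. Call $L$ \emph{regular} if $|L\setminus E|\le1/4$. Let $H_i$ be the union of the holes of $E\cap L$ over all regular $L$, and let $W_i$ be the union of $H_i$ with the non-regular segments. These sets are measurable by Fubini's theorem, and $|W_i|\le4|Q_0\setminus E|$. Hence
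\[
X:=(E'\cap Q_0)\setminus(W_a\cup W_b)\qquad\text{satisfies}\qquad|X|>9/10 .
\]
Let $H$ be the disjoint union of $H_a$ and $H_b$, each with Lebesgue measure. For $x\in H$ let $\ell(x)$ be the length of the hole containing $x$.

Apply Lemma \ref{l:holes} on each regular segment and integrate over the segments. Taking first $f=1-\one_E$ with $q=1$, and then $f=g$, we get
\begin{align}
\int_H\min\{1,t/\ell\}&\le64\,\omega_1(\one_E,t),\label{e:H1}\\
\big\|\min\{1,t/\ell\}\,g\big\|_{L^q(H)}&\le16\,\omega_q(g,t).\label{e:H2}
\end{align}
The case $q=\infty$ of \eqref{e:H2} follows by letting $q\to\infty$, since only increments within the unit cube are used.

\smallskip
\textsc{Step 2: long holes against short holes.} For $\sigma>0$ put
\[
\mathcal N(\sigma):=\int_{H\cap\{\ell>\sigma\}}\frac1\ell<\infty .
\]
This is the number of holes longer than $\sigma$, integrated over the segments. We claim that
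\begin{equation}\label{e:key}
\big(1+\mathcal N(\sigma)\big)\int_{H\cap\{\ell\le\sigma\}}|g|\ge c\qquad\text{for all }\sigma>0 .
\end{equation}
Let $X_r$ be the set of $x$ such that the four vertices of $\Sigma_r(x)$ lie in $X$ and $|\int_{\Sigma_r(x)}\kappa|\ge r^2/2$. By the continuity of translations in $L^1$ and the remark after \eqref{e:stokes}, $|X_r|\to|X|$ as $r\to0$. Fix $r_0\le1/8$ such that $|X_r|\ge1/2$ for $r\le r_0$, and take $r:=r_0/(1+\mathcal N(\sigma))$.

For $x\in X_r$, each side of $\Sigma_r(x)$ lies on a regular segment, and its endpoints are outside the holes of that segment. If such a hole meets the side, the side therefore contains its midpoint. The set of $x$ for which some side contains the midpoint of a parallel hole longer than $\sigma$ has measure at most $2r\mathcal N(\sigma)\le1/4$.

The remaining points of $X_r$ have measure at least $1/4$. For almost all of them, $g$ vanishes almost everywhere on each side outside the holes of length at most $\sigma$. By \eqref{e:stokes}, the integral of $|g|$ over the parts of the sides lying in these holes is at least $r^2/2$. Integrating in $x$ gives
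\[
\frac{r^2}8\le2r\int_{H\cap\{\ell\le\sigma\}}|g|,
\]
which is \eqref{e:key}.

\smallskip
\textsc{Step 3: the sequence.} By \eqref{e:key}, $I_0:=\int_H|g|$ is positive. The measure $|g|\,dx$ on $H$ has no atoms. Going through the level sets of $\ell$ in decreasing order, we can thus choose disjoint sets $H^0,H^1,\dots\subseteq H$ such that
\[
\int_{H^j}|g|=2^{-j-1}I_0,\qquad \ell\ge\sigma_j:=\max_{H^j}\ell\quad\text{on }H^0\cup\dots\cup H^{j-1}.
\]
Define
\[
\eps_j:=\max\{|H^j|,\,2^j\sigma_j\}.
\]
On $H^j$ we have $\ell\le\sigma_j\le\rho_j$. H\"older's inequality and $|H^j|\le\eps_j$ give
\[
\big\|\min\{1,t/\ell\}\,g\big\|_{L^q(H^j)}\ge\min\{1,t/\rho_j\}\,2^{-j-1}I_0\,\eps_j^{1/q-1}.
\]
Since $2^{-j}\eps_j^{1/q-1}=\eps_j^{1/q}\gamma_j$, taking the $\ell^q$ norm in $j$ and using \eqref{e:H2} proves the bound for $w_{\eps,q}$.

It remains to bound $m_\eps(t)=\sum_j\min\{\eps_j,2^jt\}$. If $\eps_j=|H^j|$, then $2^j\le|H^j|/\sigma_j$, so the $j$-th term is at most $\int_{H^j}\min\{1,t/\ell\}$. By \eqref{e:H1}, these terms add up to at most $64\,\omega_1(\one_E,t)$. The other terms add up to at most
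\[
\sum_j2^j\min\{\sigma_j,t\}=\int_0^t\sum_{j:\,\sigma_j>\sigma}2^j\,d\sigma .
\]
If $\sigma_j>\sigma$, then $\{\ell\le\sigma\}$ misses $H^0,\dots,H^{j-1}$, and so $\int_{H\cap\{\ell\le\sigma\}}|g|\le2^{-j}I_0$. By \eqref{e:key}, $2^j\le C(1+\mathcal N(\sigma))$. Summing the geometric series, we bound the last integral by
\[
C\int_0^t(1+\mathcal N(\sigma))\,d\sigma=Ct+C\int_H\min\{1,t/\ell\}\le C\big(t+\omega_1(\one_E,t)\big).
\]
In particular $\sum_j\min\{\eps_j,2^j\}<\infty$, which forces $\sum_j\eps_j<\infty$.
\end{proof}

\section{A Lusin-type result for arbitrary gap sequences}

\subsection{The statement}

We keep the notation of \S\ref{s:cantor} and fix $z_0\in\R^{n-k}$.

\begin{proposition}\label{p:lusin}
There is a continuous map $u\in W^{1,1}(Q;\R^{n-k})$ such that:
\begin{itemize}
\item[(i)] $Du=F(\cdot,u)$ a.e.\ on $E$;
\item[(ii)] $|u(x)-z_0|\le C(|x-x_0|+4^{-j_0})$ on $Q$, with $C$ independent of $j_0$;
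\item[(iii)] $\omega_q(Du,t)\le Cw_{\eps,q}(t)$ for all $q\in[1,\infty]$ and $0<t\leq1$.
\end{itemize}
If $(\gamma_j)$ is bounded, then $u$ is Lipschitz. If $\gamma_j\to0$, then $u\in C^1(\overline Q)$ and \textup{(i)} holds everywhere on $E$.
\end{proposition}

\subsection{Construction}

For $P\in\Delta_j$ with $j>j_0$, choose a smooth function $\chi_P$ with values in $[0,1]$, supported in the interior of $P^+$ and equal to $1$ near $P$, with $|D^i\chi_P|\le C\rho_j^{-i}$ for $i=1,2$. Set $M_{P_0}:=F(x_0,z_0)$ and $u_{j_0}(x):=z_0+M_{P_0}(x-x_0)$. For $j>j_0$ and $P\in\Delta_j$ set $M_P:=F(c_P,u_{j-1}(c_P))$, and let
\[
u_j(x):=u_{j-1}(x)+\sum_{P\in\Delta_j}\chi_P(x)\,(M_P-M_{\hat P})(x-c_P).
\]
By induction, $u_j$ is affine near each $P\in\Delta_j$, with differential $M_P=F(c_P,u_j(c_P))$. In particular $u_{j-1}$ has slope at most $\|F\|_\infty$ on $\hat P$. Since $F$ is Lipschitz,
\[
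|M_P-M_{\hat P}|\le C|c_P-c_{\hat P}|\le C2^{-j}.
\]
Thus $\|u_j-u_{j-1}\|_\infty\le C4^{-j}$, and $u_j$ converges uniformly to a map $u$ satisfying (ii).

Write $D(u_j-u_{j-1})=\Phi_j+\Theta_j$, where
\[
\Phi_j:=\sum_{P\in\Delta_j}(M_P-M_{\hat P})(x-c_P)\otimes D\chi_P,\qquad
\Theta_j:=\sum_{P\in\Delta_j}\chi_P\,(M_P-M_{\hat P}).
\]
Since $\gamma_j=4^{-j}/\rho_j\ge2^{-j}$ for $j>j_0$, we have
\begin{equation}\label{e:bounds}
|\Phi_j|\le C\gamma_j\one_{G_j},\qquad|\Theta_j|\le C2^{-j},\qquad|D\Phi_j|+|D\Theta_j|\le C\frac{\gamma_j}{\rho_j}\one_{G_j}.
\end{equation}
By Lemma \ref{l:cantor}, $\|\Phi_j\|_{L^1}\le C\eps_j\gamma_j=C2^{-j}$. Hence $u\in W^{1,1}$ and
\[
Du=M_{P_0}+\sum_{j>j_0}(\Phi_j+\Theta_j).
\]
The sets $G_j$ are disjoint. So the series converges at every point, its sum is bounded if $(\gamma_j)$ is bounded, and it converges uniformly if $\gamma_j\to0$. At a point $x\in E$ its partial sums are $F(c_P,u_j(c_P))$, where $x\in P\in\Delta_j$, and these tend to $F(x,u(x))$. This proves (i) and the last two assertions.

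\subsection{The modulus of the gradient}

Fix $t$. Split the indices $j>j_0$ into the finite set $J$ where $\rho_j>t$ and the set $J'$ where $\rho_j\le t$. By \eqref{e:bounds}, the disjointness of the $G_j$, and $|G_j|\le k\eps_j$,
\begin{align*}
\omega_q\Big(\sum_{j\in J}(\Phi_j+\Theta_j),t\Big)&\le t\,\Big\|\sum_{j\in J}(D\Phi_j+D\Theta_j)\Big\|_{L^q}\le C\Big\|\Big(\eps_j^{1/q}\gamma_j\frac t{\rho_j}\Big)_{j\in J}\Big\|_{\ell^q},\\
\Big\|\sum_{j\in J'}\Phi_j\Big\|_{L^q}&\le C\big\|(\eps_j^{1/q}\gamma_j)_{j\in J'}\big\|_{\ell^q}.
\end{align*}
Let $i:=\min J'$. Since $\eps_i\le1$,
\[
\Big\|\sum_{j\in J'}\Theta_j\Big\|_{L^q}\le C2^{-i}\le C2^{-i}\eps_i^{1/q-1}=C\eps_i^{1/q}\gamma_i.
\]
Each of the three bounds is at most $Cw_{\eps,q}(t)$. This proves (iii) and completes the proof of Proposition \ref{p:lusin}.\qed

\section{Frobenius theorems}

\subsection{From exceptional pairs to gap sequences}

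\begin{proof}[Proof of Theorem \ref{t:main}]
(i) Choose indices $a,b,i$ such that the $i$-th component of $\Omega_{(x,u(x))}(e_a,e_b)$ is nonzero on a subset of $E$ of positive measure. Let $g$ be the $i$-th row of $Du-F(\cdot,u)$. Then $g=0$ a.e.\ on $E$.

By the chain rule $F(\cdot,u)\in W^{1,1}$, with $\partial_a(F(\cdot,u))=DF(\cdot,u)[(e_a,\partial_au)]$. The distributional curl of $Du$ vanishes, so $\kappa=\partial_ag_b-\partial_bg_a$ belongs to $L^1$. On $E$ we have $\partial_au=F(\cdot,u)e_a$, and likewise for $b$. By \eqref{e:curv}, $-\kappa$ is the $i$-th component of $\Omega_{(x,u(x))}(e_a,e_b)$ for a.e.\ $x\in E$. Thus Proposition \ref{p:local} applies.

If $Du\in L^q$, then $\omega_q(F(\cdot,u),t)\le Ct$. We obtain a gap sequence, independent of $q$, with
\[
m_\eps(t)\le C\big(t+\omega_1(\one_E,t)\big),\qquad w_{\eps,q}(t)\le C\big(t+\omega_q(Du,t)\big).
\]
Lemma \ref{l:model} with $q=1$ gives $(t+\omega_1(\one_E,t))(t+\omega_1(Du,t))\ge ct$ for small $t$. Both factors tend to zero, so neither $\one_E$ nor $Du$ is constant. By \S\ref{s:moduli}, the terms $t$ can be absorbed into the moduli.

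(ii) Choose $(x_0,z_0)\in N(V)$ with $x_0\in Q$, and apply Lemma \ref{l:cantor} and Proposition \ref{p:lusin}. For $j_0$ large, Proposition \ref{p:lusin}(ii) places the graph of $u$ over $E$ inside the open set $N(V)$.
\end{proof}

\subsection{The critical line}

For $s\in(0,1)$ consider the gap sequence $\eps_j:=2^{-js/(1-s)}$. Then $\rho_j=2^{-j/(1-s)}$, $\eps_j=\rho_j^s$ and $\gamma_j=\rho_j^{1-2s}$. If $\alpha:=1-(2-1/q)s$ is positive, then $\eps_j^{1/q}\gamma_j=\rho_j^\alpha$, and summing geometric series gives
\begin{equation}\label{e:power}
m_\eps(t)\le Ct^s,\qquad w_{\eps,q}(t)\le Ct^\alpha .
\end{equation}

\begin{proof}[Proof of Corollary \ref{c:ineq}]
Part (i) follows from Theorem \ref{t:main}(i) and Lemma \ref{l:model}. In (ii), if $p_1$ or $p_2$ is finite, then the numerator in \eqref{e:ineq} is $o(t^{(2-1/q)s+\alpha})=o(t)$, which contradicts (i). If both are infinite, apply Theorem \ref{t:main}(ii) and \eqref{e:power}.
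\end{proof}

\begin{proof}[Proof of Theorem \ref{t:range}]
Assume (b), and let $S$ and $E$ be as in (a), with $\Haus^k(E)>0$. Choose $p_0\in E$ all of whose neighbourhoods meet $E$ in positive measure. Near $p_0$, write $S$ as the graph of $u\in C^1(\overline Q)$ with $Du\in W^{\alpha,q}(Q)$. Since $V(p_0)=\Tan(S,p_0)$, after shrinking $Q$ the distribution $V$ is a graph over the same plane near the graph of $u$.

Let $\tilde E\subseteq Q$ be the projection of the part of $E$ on this graph. Then $(u,\tilde E)$ is an exceptional pair, and $\omega_1(\one_{\tilde E},t)=o(t^s)$ by \S\ref{s:moduli}. If $s\ge1/2$, this contradicts \eqref{e:ineq} with $q=\infty$; here only the boundedness of $Du$ is used. If $\alpha\ge1-(2-1/q)s$, then \eqref{e:ineq} is contradicted because $\omega_q(Du,t)=O(t^\alpha)$.

The converse is essentially \cite[Theorem 1.1.5]{AMM}; we deduce it from our results. If (b) fails, choose $s'\in(s,1/2)$ with $\alpha':=1-(2-1/q)s'>\alpha$. Apply Proposition \ref{p:lusin} near a point of $N(V)$, with $\eps_j=2^{-js'/(1-s')}$, a small cube $Q$ and a large $j_0$. Then $\gamma_j\to0$, so $u\in C^1(\overline Q)$. By Lemma \ref{l:cantor} and \eqref{e:power}, $\omega_1(\one_E,t)=O(t^{s'})$ and $\omega_q(Du,t)=O(t^{\alpha'})$. Hence $\one_E\in W^{s,1}(Q)$ and $Du\in W^{\alpha,q}(Q)$, and the graph of $u$ violates (a).
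\end{proof}

\subsection{The Dini conditions}

\begin{proof}[Proof of Theorem \ref{t:dini}]
Put $\mathsf a(r):=r\Psi(r)=r+\int\min\{r,t\}\,d\mu(t)$. This function is nondecreasing, and $\mathsf a(\lambda r)\le\lambda\mathsf a(r)$ for $\lambda\ge1$. For any positive sequence $\eps_j=2^j\rho_j$,
\begin{equation}\label{e:costE}
\sum_j\eps_j+\int m_\eps\,d\mu=\sum_j2^j\mathsf a(\rho_j).
\end{equation}

We use the following observation. Let $R:(0,1]\to(0,\infty)$ be continuous, with $rR(r)$ nondecreasing and $r^\theta R(r)$ nonincreasing for some $\theta>0$. For large $j$ define $\bar\rho_j$ by $R(\bar\rho_j)=2^j$. Then $2\le\bar\rho_j/\bar\rho_{j+1}\le2^{1/\theta}$, so the integral of $\Psi R$ over $[\bar\rho_{j+1},\bar\rho_j]$ is comparable to $2^j\mathsf a(\bar\rho_j)$. Therefore
\begin{equation}\label{e:test}
\sum_j2^j\mathsf a(\bar\rho_j)<\infty\iff\int_0^1\Psi(r)R(r)\,dr<\infty .
\end{equation}
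Finitely many terms of a gap sequence contribute $O(t)$ to \eqref{e:models}, so they may be chosen freely.

(i) Take $R(r)=(r\omega(r))^{-1/2}$ and $\theta=1/2$. Given a pair as in the statement, Theorem \ref{t:main}(i) gives a sequence for which \eqref{e:costE} is finite and, for large $j$,
\[
4^{-j}/\rho_j=\gamma_j\le w_{\eps,\infty}(\rho_j)\le C\omega(\rho_j).
\]
Thus $R(\rho_j)\le C2^j$, so $\rho_j\ge c\bar\rho_j$. By \eqref{e:test}, the integral converges.

Conversely, if the integral converges, take $\rho_j=\bar\rho_j$. Then \eqref{e:costE} is finite and $\gamma_j=\omega(\rho_j)\to0$. By concavity, $\omega(\rho_j)\min\{1,t/\rho_j\}\le\omega(t)$, so $w_{\eps,\infty}\le C\omega$. Now apply Theorem \ref{t:main}(ii).

(ii) Put $\mathsf b(r):=r^{1-q}\Lambda(r)$, which is nonincreasing. Then
\begin{equation}\label{e:costu}
\sum_j\eps_j\gamma_j^q+\int w_{\eps,q}^q\,d\nu=\sum_j2^{j(1-2q)}\mathsf b(\rho_j).
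\end{equation}
Take $R:=(\mathsf b/\mathsf a)^{1/(2q)}=r^{-1/2}(\Lambda/\Psi)^{1/(2q)}$ and $\theta=(q-1)/(2q)$. The observation applies, because $rR=(r^q\Lambda/\Psi)^{1/(2q)}$ is nondecreasing and $r^\theta R=(\Lambda/\mathsf a)^{1/(2q)}$ is nonincreasing. Note that $2^{j(1-2q)}\mathsf b(\bar\rho_j)=2^j\mathsf a(\bar\rho_j)$. By \eqref{e:test}, used for $R$ and for $r^{-1/2}$, the integral in the statement converges if and only if
\begin{equation}\label{e:two}
\sum_j2^j\mathsf a(\bar\rho_j)<\infty\qquad\text{and}\qquad\sum_j2^j\mathsf a(4^{-j})<\infty .
\end{equation}

Given a pair as in the statement, apply Theorem \ref{t:main}(i) with the exponents $q$ and $\infty$. We get a sequence with $(\gamma_j)$ bounded for which \eqref{e:costE} and \eqref{e:costu} are finite. Boundedness of $(\gamma_j)$ means $\rho_j\ge c4^{-j}$, which gives the second condition in \eqref{e:two}. The first follows from
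\[
2^j\mathsf a(\bar\rho_j)\le2^j\mathsf a(\rho_j)+2^{j(1-2q)}\mathsf b(\rho_j),
\]
which holds by the monotonicity of $\mathsf a$ if $\rho_j\ge\bar\rho_j$, and by that of $\mathsf b$ otherwise.

Conversely, assume \eqref{e:two}. Choose $1\le\lambda_j\to\infty$ with $\sum_j\lambda_j2^j\mathsf a(4^{-j})<\infty$, and put $\rho_j:=\max\{\bar\rho_j,\lambda_j4^{-j}\}$. Then \eqref{e:costE} and \eqref{e:costu} are finite, and $\gamma_j\le1/\lambda_j\to0$. Theorem \ref{t:main}(ii) gives the required pair.
\end{proof}

\subsection{Frobenius theorem for rectifiable currents}

\begin{proof}[Proof of Theorem \ref{t:curr}]
(i) Suppose that $\|T\|(N(V))>0$. We write $dx:=dx_1\wedge\dots\wedge dx_k$.

\smallskip
\textsc{Step 1: localization.} There is a $k$-dimensional $C^1$ submanifold $S$ with $\|T\|(S\cap N(V))>0$, and it is tangent to $V$ at $\|T\|$-a.e.\ point of $S$. Choose such a point in $N(V)$ and in the support of $\|T\|\llcorner S$. In suitable coordinates and in a small neighbourhood $O_0$ of this point, $V$ is the graph of $F$ and $S$ is the graph of a Lipschitz map $u$. Shrinking $O_0$, we find $c_0>0$ and balls $Y_1,Y_2\subset\{y\in\R^k:|y|<1/4\}$ with
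\begin{equation}\label{e:nondeg}
|\Omega_p(y_1,y_2)|\ge c_0\qquad\text{for }p\in O_0,\ y_1\in Y_1,\ y_2\in Y_2 .
\end{equation}
Multiply $T$ by a suitable nonzero constant. By the area formula, there are then a compact set $D\subset\R^k$ with $|D|>0$ and a Borel function $\vartheta:D\to[1,2]$ such that the graph $Z$ of $u$ over $D$ lies in $O_0$, and
\[
(T\llcorner Z)(f\,dx)=\int_Df(x,u(x))\,\vartheta(x)\,dx\qquad\text{for all continuous }f.
\]

Fix a small $\eta>0$ and an open set $O$ with $Z\subset O\subseteq O_0$ and $\|T\|(O\setminus Z)\le\eta$. By hypothesis, there are arbitrarily small $r>0$ for which
\[
\partial T=\partial A+B,\qquad\M(A)\le\eta^2r,\qquad\M(B)\le\eta^2/r .
\]
Put $\lambda:=\eta r^2$. Below, $c$ and $C$ are independent of $\eta$ and $r$, and $o(\cdot)$ refers to $r\to0$ with $\eta$ fixed.

\smallskip
\textsc{Step 2: most segments lift almost horizontally.} For $y\in D$ and $x\in\R^k$, let $U_y(x):=z(1)$, where
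\[
z'(\sigma)=F\big(y+\sigma(x-y),z(\sigma)\big)(x-y),\qquad z(0)=u(y).
\]
The map $U_y$ is $C^1$, with $|DU_y(x)|\le C$ for $|x-y|\le1$, and
\begin{equation}\label{e:radial}
DU_y(x)(x-y)=F(x,U_y(x))(x-y).
\end{equation}
Choose $\chi\in C_c^\infty(\R^{n-k};[0,1])$ supported in the open unit ball, with $\chi(z)=1$ for $|z|\le1/2$. Set
\[
\psi_y(x,z):=\chi\big((z-U_y(x))/\lambda\big).
\]
Since $u$ is Lipschitz, for $\delta:=c\lambda$ with $c$ small we have $\psi_y(x,u(x))=1$ whenever $x\in D$ and $|x-y|\le\delta$.

Let $\varphi_\sigma(x)=\sigma^{-k}\varphi(x/\sigma)$ be a standard mollifier, supported in $\{|x|\le\sigma\}$, with $\varphi\ge c$ on $\{|x|\le1/2\}$. The smooth vector field
\[
\xi(x):=x\int_\delta^r\varphi_\sigma(x)\,\frac{d\sigma}\sigma
\]
satisfies $\operatorname{div}\xi=\varphi_\delta-\varphi_r$ and $\int|\xi|\le r$. Let $\beta_y$ be the $(k-1)$-form obtained by contracting $dx$ with $\xi(x-y)$. The $C^1$ form $\psi_y\beta_y$ is supported within distance $Cr$ of $(y,u(y))$, hence in $O$ for small $r$. Its differential is
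\[
d(\psi_y\beta_y)=\psi_y\,(\varphi_\delta-\varphi_r)(x-y)\,dx+d\psi_y\wedge\beta_y .
\]

The last term has norm at most $C\lambda^{-1}|\xi(x-y)|$, but its restriction to $V$ is much smaller. On $V(x,z)$ the differential of $z$ is $F(x,z)$ times the differential of $x$, and $\xi(x-y)$ is parallel to $x-y$. By \eqref{e:radial}, the restriction of $d\psi_y\wedge\beta_y$ to $V(x,z)$ is therefore
\[
\lambda^{-1}D\chi\Big(\frac{z-U_y(x)}\lambda\Big)\Big[\big(F(x,z)-F(x,U_y(x))\big)\xi(x-y)\Big]\,dx .
\]
This has norm at most $C|\xi(x-y)|$, since $|z-U_y(x)|\le\lambda$ on its support.

The identity $T(d(\psi_y\beta_y))=A(d(\psi_y\beta_y))+B(\psi_y\beta_y)$ holds by smooth approximation. Together with the tangency of $T$, it gives
\begin{align*}
\Big|\int_D&\psi_y(x,u(x))\,(\varphi_\delta-\varphi_r)(x-y)\,\vartheta(x)\,dx\Big|\\
&\le\int(\varphi_\delta+\varphi_r)(x-y)\,d\big(\|T\|\llcorner(O\setminus Z)+\|A\|\big)(x,z)\\
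&\qquad+C\int|\xi(x-y)|\,d\big(\|T\|+\lambda^{-1}\|A\|+\|B\|\big)(x,z).
\end{align*}
The integral of the right-hand side over $y\in D$ is at most
\[
2(\eta+\eta^2r)+Cr\big(\M(T)+\eta/r+\eta^2/r\big)\le C\eta+o(1).
\]
For both $\sigma=\delta$ and $\sigma=r$ we have $\int_D\int_D\varphi_\sigma(x-y)\vartheta(x)\,dx\,dy=\int_D\vartheta+o(1)$. Since $\psi_y(x,u(x))=1$ for $|x-y|\le\delta$, it follows that
\[
\int_D\int_D\big(1-\psi_y(x,u(x))\big)\,\varphi_r(x-y)\,\vartheta(x)\,dx\,dy\le C\eta+o(1).
\]
Call $(y,x)\in D\times D$ \emph{bad} if $|x-y|\le r/2$ and $|u(x)-U_y(x)|\ge\lambda$. We have shown that the bad pairs have measure at most $(C\eta+o(1))r^k$.

\smallskip
\textsc{Step 3: a triangle.} For $(x_0,y_1,y_2)\in D\times Y_1\times Y_2$ put $x_i:=x_0+ry_i$, $i=1,2$. The triples for which $x_1\notin D$ or $x_2\notin D$ have measure $o(1)$. By Step 2 and a change of variables, those for which one of $(x_0,x_1)$, $(x_1,x_2)$, $(x_0,x_2)$ is bad have measure at most $C\eta+o(1)$. So, for small $\eta$ and $r$, some triple has $x_1,x_2\in D$ and no bad pair.

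The equation defining $U_y$ gives, with $p=(y,u(y))$ and uniformly in $y\in D$,
\[
U_y(y+h)=u(y)+F(p)h+\tfrac12\Gamma_p(h,h)+o(|h|^2).
\]
Put $p_i:=(x_i,u(x_i))$, $h:=x_1-x_0$, $h':=x_2-x_1$ and $\Gamma:=\Gamma_{p_0}$. Then $p_1-p_0=(h,F(p_0)h)+O(r^2)$, so $F(p_1)h'=F(p_0)h'+\Gamma(h,h')+o(r^2)$. Each of the following identities therefore holds up to an error of size at most $\lambda+o(r^2)$:
\begin{align*}
u(x_1)-u(x_0)&=F(p_0)h+\tfrac12\Gamma(h,h),\\
u(x_2)-u(x_1)&=F(p_0)h'+\Gamma(h,h')+\tfrac12\Gamma(h',h'),\\
u(x_2)-u(x_0)&=F(p_0)(h+h')+\tfrac12\Gamma(h+h',h+h').
\end{align*}
Subtracting the third from the sum of the first two gives $\frac12|\Omega_{p_0}(h,h')|\le3\eta r^2+o(r^2)$. But $\Omega_{p_0}(h,h')=r^2\Omega_{p_0}(y_1,y_2)$. For $\eta<c_0/6$ and $r$ small, this contradicts \eqref{e:nondeg}.

\smallskip
(ii) Apply Proposition \ref{p:lusin} near a point of $N(V)$, with $\eps_j=2^{-j}$ and $j_0$ large. Then $\gamma_j=1$, so $u$ is Lipschitz. Let $T$ and $T_j$ be the currents of multiplicity one given by the graphs of $u$ over $E$ and over $E_j$. Then $T$ is nonzero, tangent to $V$, and compactly supported in $N(V)$. By Lemma \ref{l:cantor}, $\M(T-T_j)\le C2^{-j}$ and $\M(\partial T_j)\le C2^j$. Hence $\Fl(\partial T,t)\le C(2^{-j}+t2^j)$ for all $j\ge j_0$, and we choose $2^{-j}\simeq\sqrt t$.
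\end{proof}

\end{document}
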